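# When is forcing with a Fraïssé class Cohen forcing?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for every strong Fraïssé class $K$ and every infinite cardinal $\kappa$, whether forcing with finite $K$-structures on $\kappa$ is equivalent to Cohen forcing. The criterion involves only finite structures, and answers a question of Kostana. We show that all these forcings embed completely into one another, although for $\kappa\ge\aleph_\omega$ they have exactly $2^{\aleph_0}$ isomorphism types. We also separate Cohen generic structures from random generic structures by a single $G_\delta$ set.

## 1. Introduction

Languages are relational, with symbols of positive arity. A *strong Fraïssé class* is a class $K$ of finite structures, closed under isomorphism and substructures (including the empty one), in which any two members that agree on their common domain have a common extension. It is *nontrivial* if it has two different members with the same domain. Unless stated otherwise, **class** means a nontrivial strong Fraïssé class with countably many isomorphism types.

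Let $X$ be a set of infinite cardinality $\kappa$. Let $P_X(K)$ be the set of members of $K$ with domain contained in $X$, ordered by reverse inclusion. Write $\mathbb B_X(K)$ or $\mathbb B_\kappa(K)$ for its Boolean completion. Let $\mathbb C_\kappa$ be the algebra adding $\kappa$ Cohen reals. A complete algebra is *Cohen* if it is isomorphic to some $\mathbb C_\lambda$ with $\lambda$ infinite. Kostana [9, Question 1] asked for conditions on $K$ that make $\mathbb B_\kappa(K)$ Cohen.

### Previous results

Ackerman, Freer, Golshani, Mirabi and Patel [1, Propositions 4.6 and 4.8] proved that $\mathbb B_\kappa(K)\cong\mathbb C_\kappa$ for $\kappa\le\aleph_1$. They conjectured the same for all $\kappa$.

Golshani [4] refuted this conjecture using triangle-free graphs, for $\kappa\ge\aleph_2$. He also gave a sufficient condition. Say that $K$ has *$m$-DAP* if any $m$ members that pairwise agree on their common domains have a common extension in $K$. Using a theorem of Milovich [11], he showed that $\mathbb B_\kappa(K)$ is Cohen if the language is finite and $K$ has $(k+1)$-DAP for every finite $k$ with $\aleph_k\le\kappa$. This condition fails for many standard classes, including orders and metric spaces.

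The other main theorem of [1] on these forcings is its Theorem 7.14. It separates random generic structures from Cohen generic structures by a Borel code of rank 5, provided the Fraïssé class is not highly homogeneous.

### New results

Let $a_1,\dots,a_k$ be distinct points of $r\in K$. A *variant* of $r$ at these points is a member of $K$ with the same domain that differs from $r$ only on tuples containing all of $a_1,\dots,a_k$.

**Definition.** $K$ has *robust $k$-amalgamation*, written $\mathrm{RA}_k$, if for every $p\in K$ and all distinct $a_1,\dots,a_k$ in $p$ there is $q\supseteq p$ in $K$ such that

> every extension in $K$ of a variant of $q$ has a variant that extends $p$.

All variants here are taken at $a_1,\dots,a_k$.

**Theorem A.** *For every class $K$ and infinite cardinal $\kappa$, the algebra $\mathbb B_\kappa(K)$ is Cohen if and only if $K$ has $\mathrm{RA}_k$ for every finite $k\ge1$ with $\aleph_k\le\kappa$. In that case it is isomorphic to $\mathbb C_\kappa$.*

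In particular, the first cardinal at which the forcing fails to be Cohen, if there is one, is some $\aleph_k$ with $2\le k<\omega$.

**Corollary B.**

1. *If all arities are at most $h$ and $\mathbb B_{\aleph_h}(K)$ is Cohen, then $\mathbb B_\kappa(K)$ is Cohen for all $\kappa$.*
2. *If $K$ has free amalgamation, then $\mathbb B_{\aleph_n}(K)$ is Cohen if and only if $K$ has $(n+1)$-DAP.*
3. *Let $\ell>h\ge2$. The $h$-uniform hypergraphs with no clique on $\ell$ vertices give a Cohen algebra exactly when $\kappa<\aleph_h$.*
4. *Linear orders, partial orders and rational metric spaces give Cohen algebras for all $\kappa$, although they fail 3-DAP. Integer-valued metric spaces give a Cohen algebra exactly when $\kappa\le\aleph_1$.*

The examples in (3) come from Milovich [11], who found the same threshold for projectivity of the corresponding clopen algebras.

**Theorem C.** *Every $\mathbb B_\kappa(K)$ embeds completely into $\mathbb C_\kappa$. Consequently, for any classes $K$ and $K'$, the algebra $\mathbb B_\kappa(K)$ embeds completely into $\mathbb B_\kappa(K')$.*

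**Theorem D.** *For $\kappa\ge\aleph_2$ there are infinitely many pairwise non-isomorphic algebras $\mathbb B_\kappa(K)$. For $\kappa\ge\aleph_\omega$ there are exactly $2^{\aleph_0}$.*

Koppelberg and Shelah [8] constructed a non-Cohen complete subalgebra of $\mathbb C_\kappa$ of uniform density $\kappa$, for $\kappa\ge\aleph_2$. Theorems C and D give infinitely many such subalgebras, and continuum many from $\aleph_\omega$ on.

For the last theorem, an *invariant measure* is a $\mathrm{Sym}(X)$-invariant probability measure on the $L$-structures with domain $X$. *Random generic* structures are those obtained by forcing with such a measure, as in [1]. *Cohen generic* structures are unions of generic filters on some $P_X(K)$.

**Theorem E.** *Let $L$ be countable and nonempty, and let $X$ be infinite. There is a $G_\delta$ set $W$ of $L$-structures on $X$, with a code of rank 2, such that:*

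- *$W$ is null for every invariant measure, and so contains no random generic structure;*
- *$W$ contains every Cohen generic structure for every nontrivial strong Fraïssé class in $L$, with any number of isomorphism types.*

*No open or closed set separates the two kinds of generic structures.*

This lowers the complexity in [1, Theorem 7.14] and removes its hypothesis on high homogeneity. The proof also establishes [1, Conjecture 8.7].

**The standing hypotheses lose nothing in Theorem A when $X$ is uncountable.** A trivial class gives trivial forcing. If there are uncountably many isomorphism types, the structures on some fixed finite set form an uncountable antichain. (So countability is also needed in [1, Proposition 4.8].) Finally, suppose a Fraïssé class fails strong amalgamation. Then its limit has a finite set $F$ whose pointwise stabilizer has a finite orbit $O$ outside $F$ [6, Theorem 7.1.8]. Copies of $F\cup O$ meeting exactly in $F$ form an uncountable antichain.

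## 2. Preliminaries

All finite structures below belong to $K$. We write $p\subseteq q$ for "substructure". We write $p|Y$ for the restriction of $p$ to $\operatorname{dom}p\cap Y$, and $p-H$ for its restriction to $\operatorname{dom}p\setminus H$. By amalgamation, every structure extends to any larger finite domain.

We use standard facts about Boolean algebras; see [3, §2]. The subalgebra generated by $S$ is $\langle S\rangle$. Let $A$ be a subalgebra of a complete algebra $\mathbb B$. A *reduction* of $b\in\mathbb B$ to $A$ is a nonzero $d\in A$ such that every nonzero element of $A$ below $d$ meets $b$. The following are equivalent, and define when $A$ is *regular*:

- every nonzero $b$, or just every $b$ in some dense set, has a reduction to $A$;
- $A$ is dense in the complete subalgebra that it generates.

Put $\mathbb B=\mathbb B_X(K)$, and let $[p]\in\mathbb B$ be the image of $p$. Two conditions are compatible exactly when they agree on their common domain. Hence $\mathbb B$ is ccc, by the $\Delta$-system lemma.

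For subsets $\vec Y=(Y_1,\dots,Y_m)$ of $X$, put
$$A(\vec Y)=\big\langle [t]: \operatorname{dom}t\subseteq Y_i\text{ for some }i\big\rangle,\qquad [r]_{\vec Y}=\bigwedge_i[r|Y_i].$$
Let $\bar A(\vec Y)$ be the complete subalgebra generated by $A(\vec Y)$. We need four elementary facts.

**(F1)** *If $[r]\le d\in A(\vec Y)$, then $[r']_{\vec Y}\le d$ for every $r'\supseteq r$ with large enough domain.*

It suffices that $\operatorname{dom}r'$ contain the domains of the generators in an expression for $d$. Then $[r']_{\vec Y}$ decides each of those generators in the same way as $[r']$.

**(F2)** *For a single set $Y$, the algebra $A(Y)$ is regular.*

By (F1) and amalgamation, $[p|Y]$ is a reduction of $[p]$.

**(F3)** *If $D_i$ is a dense subalgebra of a complete subalgebra $B_i$ for $i\le m$, then $\langle\bigcup D_i\rangle$ is dense in $\langle\bigcup B_i\rangle$.*

Given a nonzero meet $\bigwedge b_i$ with $b_i\in B_i$, write each $b_i$ as a join of elements of $D_i$ and distribute.

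**(F4)** *$\mathbb B$ has density $\kappa$ below every nonzero element.*

There are $\kappa$ conditions. Given $p$ and fewer than $\kappa$ conditions $q$, choose $t\ne t'$ with a common domain disjoint from all their domains. Then $[p]\wedge[t]\ne0$. No $[q]$ lies below this element, since every $q$ is compatible with $t'$.

A *closure function* is a map $f$ from the finite subsets of $X$ to its countably infinite subsets. A set $Y$ is *$f$-closed* if $f(F)\subseteq Y$ for all finite $F\subseteq Y$. The closure $\operatorname{cl}F$ of a finite set is countable. Every closed set contains the infinite set $f(\emptyset)$.

**Lemma 1.** *Let $\varphi:\mathbb B_X(K)\to\mathbb B_X(K')$ be an isomorphism, and use primes for the subalgebras associated with $K'$. There is a closure function $f$ such that $\varphi[\bar A(\vec Y)]=\bar A'(\vec Y)$ whenever all the $Y_i$ are $f$-closed.*

*Proof.* Each element of either algebra is a countable join of conditions. There are countably many conditions with a given finite domain $F$. So we can choose $f(F)$ such that $\varphi([t])\in\bar A'(f(F))$ and $\varphi^{-1}([t'])\in\bar A(f(F))$ for all $t\in K$ and $t'\in K'$ with domain $F$. The conclusion follows by taking generated complete subalgebras. ∎

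We use three published theorems.

**Koppelberg's theorem** ([7]; restated in the introduction of [8]). Suppose $A$ is the union of a continuous well-ordered chain of subalgebras $A_\alpha$. Suppose $A_0$ is countable, each $A_\alpha$ is regular in $A_{\alpha+1}$, and each $A_{\alpha+1}$ is countably generated over $A_\alpha$. Then the completion of $A$ is a product of at most countably many algebras $\mathbb C_\lambda$, with $\lambda$ infinite or $0$. In particular, if $A$ has uniform infinite density $\kappa$, its completion is $\mathbb C_\kappa$.

**Kuratowski's theorem** [10]. Suppose $k\ge1$, $|X|\ge\aleph_k$, and $g$ assigns a countable set to each $(k-1)$-subset of $X$. Then some $k$-set $e\subseteq X$ satisfies $a\notin g(e\setminus\{a\})$ for all $a\in e$.

**The set mapping theorem** (a special case of [5]). Suppose $|X|\ge\aleph_2$ and $g$ assigns a countable set to each point of $X$. Then some infinite $Z\subseteq X$ satisfies $a\notin g(b)$ for all distinct $a,b\in Z$.

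## 3. Two finite lemmas

Let $\mathbf H=(H_1,\dots,H_m)$ be a possibly empty sequence of finite sets. Define
$$q\sqsubseteq_{\mathbf H}r\iff \operatorname{dom}q\subseteq\operatorname{dom}r\ \text{ and }\ q-H_i\subseteq r\text{ for all }i.$$
This relation is transitive, and it is implied by $q\subseteq r$.

Say that $q$ *secures $p$ for $\mathbf H$* if $p\subseteq q$, $\bigcup H_i\subseteq\operatorname{dom}q$, and
$$\text{whenever } q\sqsubseteq_{\mathbf H}r,\text{ there is }s\supseteq p\text{ with }r\sqsubseteq_{\mathbf H}s.$$
By restricting $s$, we can always arrange $\operatorname{dom}s=\operatorname{dom}r$. Call $\mathbf H$ *good* if every $p$ is secured for $\mathbf H$ by some $q$.

To check goodness, we may first enlarge $p$ so that its domain contains $\bigcup H_i$. Thus $\mathrm{RA}_k$ says exactly that sequences of $k$ distinct singletons are good.

Since $K$ is closed under isomorphism, two kinds of renaming are allowed. When choosing $q$, we may rename its points outside $\operatorname{dom}p\cup\bigcup H_i$. When checking that $q$ secures $p$, we may rename the points of $r$ outside $\operatorname{dom}q$.

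**Lemma 2.** *If $K$ has $\mathrm{RA}_k$ for $1\le k\le n$, then every sequence of at most $n$ finite sets is good.*

*Proof.* We use induction on $\sum|H_i|$. The empty sequence is good, because $p$ extends to any larger domain. If some $H_i$ is empty, then $\sqsubseteq_{\mathbf H}$ is $\subseteq$, and goodness is immediate. If all the $H_i$ are singletons, apply the hypothesis after discarding repetitions.

Otherwise we may assume $|H_1|\ge2$. Choose $x\in H_1$ and put
$$\mathbf H'=(\{x\},H_2,\dots,H_m),\qquad \mathbf H''=(H_1\setminus\{x\},\dots,H_m\setminus\{x\}).$$
Both sequences are good by induction. Each of $\sqsubseteq_{\mathbf H'}$ and $\sqsubseteq_{\mathbf H''}$ implies $\sqsubseteq_{\mathbf H}$.

Let $p$ be given, with $\bigcup H_i\subseteq\operatorname{dom}p$. Let $q'$ secure $p$ for $\mathbf H'$. Let $q''$ secure $q'-\{x\}$ for $\mathbf H''$, with $x\notin\operatorname{dom}q''$. Let $q$ be a common extension of $q'$ and $q''$. We show that $q$ secures $p$ for $\mathbf H$.

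Suppose $q\sqsubseteq_{\mathbf H}r$. Since $x\notin\operatorname{dom}q''$, we have $q''\sqsubseteq_{\mathbf H''}r$. So there is $r'\supseteq q'-\{x\}$ with $r\sqsubseteq_{\mathbf H''}r'$.

Now $q'\sqsubseteq_{\mathbf H}r\sqsubseteq_{\mathbf H}r'$. Together with $q'-\{x\}\subseteq r'$, this gives $q'\sqsubseteq_{\mathbf H'}r'$. So there is $s\supseteq p$ with $r'\sqsubseteq_{\mathbf H'}s$. Then $r\sqsubseteq_{\mathbf H}s$. ∎

The next lemma goes in the other direction, by shrinking the sets $H_i$. It is the main step in proving necessity.

**Lemma 3.** *Suppose every sequence of length less than $k$ is good. If $p$ is secured for $\mathbf H=(H_1,\dots,H_k)$, then $p$ is secured for $(H_i\cap\operatorname{dom}p)_{i\le k}$.*

*Proof.* It suffices to remove one point $x\in\bigcup H_i\setminus\operatorname{dom}p$. Put $\mathbf H^-=(H_i\setminus\{x\})_{i\le k}$. Let $\mathbf L$ be the subsequence of those $H_i$ that do not contain $x$. Obtain $\mathbf L^+$ by adding $x$ to each term of $\mathbf L$. Both $\mathbf L$ and $\mathbf L^+$ have length less than $k$, so both are good.

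Let $q$ secure $p$ for $\mathbf H$, and let $q_1$ secure $q$ for $\mathbf L^+$. We show that $q^*=q_1-\{x\}$ secures $p$ for $\mathbf H^-$.

Suppose $q^*\sqsubseteq_{\mathbf H^-}r$. After renaming, $x\notin\operatorname{dom}r$. Make the following choices.

1. Let $r_1$ secure $r$ for $\mathbf L$, with $x\notin\operatorname{dom}r_1$. Let $r_2$ be any extension of $r_1$ containing $x$.
2. For each term $H$ of $\mathbf L$ we have $q_1-(H\cup\{x\})=q^*-H\subseteq r$. Thus $q_1\sqsubseteq_{\mathbf L^+}r_2$. By the choice of $q_1$, there is $r_3\supseteq q$ with $r_2\sqsubseteq_{\mathbf L^+}r_3$.
3. Since $x\notin\operatorname{dom}r_1$, we have $r_1\sqsubseteq_{\mathbf L}r_3$. By the choice of $r_1$, there is $r_4\supseteq r$ with $r_3\sqsubseteq_{\mathbf L}r_4$.

We claim that $q\sqsubseteq_{\mathbf H}r_4$. If $x\notin H_i$, then $q-H_i\subseteq r_3-H_i\subseteq r_4$. If $x\in H_i$, then
$$q-H_i\subseteq q^*-(H_i\setminus\{x\})\subseteq r\subseteq r_4.$$

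By the choice of $q$, there is $s\supseteq p$ with $r_4\sqsubseteq_{\mathbf H}s$. Hence $r\sqsubseteq_{\mathbf H}s$. Since $x\notin\operatorname{dom}r$, this is the same as $r\sqsubseteq_{\mathbf H^-}s$. ∎

## 4. Proof of Theorem A

**Lemma 4.** *Let $Y_1,\dots,Y_m\subseteq X$, with $m\ge1$, have infinite intersection $C$.*

*(a) If all sequences of length $m$ are good, then $A(\vec Y)$ is regular.*

*(b) If $A(\vec Y)$ is regular, then every $p\in P_X(K)$ has an extension $q\in P_X(K)$ that secures $p$ for $(\operatorname{dom}q\setminus Y_i)_{i\le m}$.*

*Proof.* (a) Given a condition $p$, put $H_i=\operatorname{dom}p\setminus Y_i$. Choose $q$ securing $p$ for $\mathbf H$, with all its new points in $C$. Then $q-H_i=q|Y_i$. We show that $[q]_{\vec Y}$ is a reduction of $[p]$.

Let $0\ne d\le[q]_{\vec Y}$ with $d\in A(\vec Y)$. By (F1), there is a condition $r$ with $\operatorname{dom}r\supseteq\operatorname{dom}q$ and $[r]_{\vec Y}\le d$. Then $q|Y_i\subseteq r$ for every $i$, so $q\sqsubseteq_{\mathbf H}r$.

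Take $s\supseteq p$ on $\operatorname{dom}r$ with $r\sqsubseteq_{\mathbf H}s$. Since $r|Y_i\subseteq r-H_i\subseteq s$, we get $[s]\le[p]\wedge d$.

(b) Let $d$ be a reduction of $[p]$. Since $d$ meets $[p]$, (F1) gives $q\supseteq p$ with $[q]_{\vec Y}\le d$. Put $H_i=\operatorname{dom}q\setminus Y_i$.

Suppose $q\sqsubseteq_{\mathbf H}r$, and rename the new points of $r$ into $C$. Then $r-H_i=r|Y_i\supseteq q|Y_i$. Hence $0\ne[r]_{\vec Y}\le d$, so $[r]_{\vec Y}$ meets $[p]$.

Choose a condition $s$ with $\operatorname{dom}s\supseteq\operatorname{dom}r$ and $[s]\le[r]_{\vec Y}\wedge[p]$. Then $s\supseteq p$ and $r\sqsubseteq_{\mathbf H}s$. ∎

### Sufficiency

We use a Davies-tree recursion, as in [11]. Put $N=n$ if $\kappa=\aleph_n$ with $n$ finite, and $N=\infty$ if $\kappa\ge\aleph_\omega$. Assume $\mathrm{RA}_k$ for all finite $k$ with $1\le k\le N$.

Fix a countably infinite $C\subseteq X$. All the sets $Y_i$ and $Z$ below lie between $C$ and $X$. By Lemmas 2 and 4(a), $A(Y_1,\dots,Y_m)$ is regular for finite $m\le N$. For $m=0$ this algebra is $\{0,1\}$.

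Write $A\lhd A'$ if there is a continuous well-ordered chain from $A$ to $A'$ whose successor steps are regular and countably generated.

*Claim.* Let $\vec Y$ have finite length $m\le N$. If $N$ is finite, suppose also that $|Z|\le\aleph_{N-m}$. Then $A(\vec Y)\lhd A(\vec Y,Z)$.

We use induction on $|Z|$, for all $\vec Y$ at once. If $Z$ is countable, one step suffices.

Otherwise write $Z$ as a continuous increasing union of sets $Z_\alpha$ of smaller cardinality, with $Z_0=C$. If $N$ is finite, then $m+1\le N$ and $|Z_\alpha|\le\aleph_{N-m-1}$. The inductive hypothesis gives $A(\vec Y)\lhd A(\vec Y,Z_0)$ and
$$A(\vec Y,Z_\alpha)\lhd A(\vec Y,Z_\alpha,Z_{\alpha+1})=A(\vec Y,Z_{\alpha+1}).$$
Since conditions are finite, the algebras $A(\vec Y,Z_\alpha)$ form a continuous chain with union $A(\vec Y,Z)$. Concatenating the chains proves the claim.

Taking $m=0$ and $Z=X$ gives $\{0,1\}\lhd A(X)$. The completion of $A(X)$ is $\mathbb B$. Koppelberg's theorem and (F4) give $\mathbb B\cong\mathbb C_\kappa$.

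### Necessity

Suppose $\mathbb B$ is Cohen. By (F4), it is isomorphic to $\mathbb C_\kappa=\mathbb B_X(K')$, where $K'$ is the class of finite sets with one unary predicate. Take $f$ from Lemma 1.

For $K'$ we have $A'(\vec Y)=A'(\bigcup Y_i)$, which is regular. Hence $\langle\bigcup\bar A'(Y_i)\rangle$ is dense in $\bar A'(\vec Y)$. If the $Y_i$ are $f$-closed, it follows that $\langle\bigcup\bar A(Y_i)\rangle$ is dense in $\bar A(\vec Y)$. By (F2) and (F3), so is $A(\vec Y)$. Thus $A(\vec Y)$ is regular for every finite sequence of $f$-closed sets.

We prove $\mathrm{RA}_k$ by induction on $k$, for $\aleph_k\le\kappa$. By the inductive hypothesis and Lemma 2, all sequences of length less than $k$ are good. Kuratowski's theorem gives distinct $a_1,\dots,a_k$ such that
$$a_i\notin Y_i:=\operatorname{cl}\{a_j:j\ne i\}\qquad(i\le k).$$

Consider any member of $K$ with $k$ distinguished points. Take an isomorphic copy $p$ whose distinguished points are $a_1,\dots,a_k$ and whose other points lie in the infinite set $\bigcap Y_i$. By Lemma 4(b), $p$ is secured for a sequence $\mathbf H$ with $H_i\cap\operatorname{dom}p=\{a_i\}$. By Lemma 3, $p$ is secured for $(\{a_1\},\dots,\{a_k\})$. This proves $\mathrm{RA}_k$. ∎

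## 5. Proof of Corollary B

First, $(k+1)$-DAP implies $\mathrm{RA}_k$, with $q=p$. Indeed, if $r$ extends a variant of $p$, amalgamate $p,r-\{a_1\},\dots,r-\{a_k\}$. In particular, $\mathrm{RA}_1$ always holds.

**(1)** If $k>h$, every structure is its only variant at $k$ points. So $\mathrm{RA}_k$ holds, and Theorem A applies.

**(2)** Recall that a free amalgam is the union of two structures with no further relations added. One direction follows from the observation above.

Conversely, assume $\mathrm{RA}_k$ for $k\le n$. We show that $m$-DAP implies $(m+1)$-DAP for $1\le m\le n$. Let $p,t_1,\dots,t_m$ pairwise agree. By $m$-DAP, choose $t$ extending all the $t_i$, and enlarge it so that $\operatorname{dom}t\supseteq\operatorname{dom}p$. Put $H_i=\operatorname{dom}p\setminus\operatorname{dom}t_i$. Then $p-H_i\subseteq t$.

By Lemma 2, some $q$ secures $p$ for $\mathbf H$. We may assume $\operatorname{dom}q\cap\operatorname{dom}t=\operatorname{dom}p$. Let $r_i$ be the free amalgam of $q-H_i$ and $t-H_i$ over $p-H_i$.

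On their common domain, both $r_i$ and $r_j$ are the free amalgam of $q-(H_i\cup H_j)$ and $t-(H_i\cup H_j)$. So $m$-DAP gives $r$ extending all the $r_i$, and we may assume $\operatorname{dom}r\supseteq\operatorname{dom}q$. Then $q\sqsubseteq_{\mathbf H}r$. Hence some $s\supseteq p$ satisfies $s\supseteq r-H_i\supseteq t_i$ for all $i$.

**(3)** This class has free amalgamation. It has $h$-DAP, by taking unions. To see this, consider an $\ell$-set that lies in none of the $h$ domains. Choose in it a point outside each domain, and extend these points to an $h$-subset. That subset is not an edge of the union.

The class fails $(h+1)$-DAP: take the clique on $\ell$ vertices and delete each of $h+1$ fixed vertices in turn. Now apply (2) and Theorem A.

**(4)** These languages are binary, so only $\mathrm{RA}_2$ matters. Given $a,b$ in $p$, it suffices to find $q\supseteq p$ that is its only variant at $a,b$. In each case we amalgamate $p$ over $\{a,b\}$ with a small structure that determines the relation between $a$ and $b$.

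- If $a<b$ in a linear or partial order, use $a<c<b$.
- If $a,b$ are incomparable, use the four-point order whose only relations are $c<a$ and $c'<b$.
- If $d(a,b)=\delta$ in a rational metric space, use $\{-1,0,\delta/2,\delta\}\subseteq\mathbb Q$, with $a=0$ and $b=\delta$. The triangle inequality forces $d(a,b)=\delta$ in any variant.

These classes fail 3-DAP, as shown by a directed 3-cycle or by the distances $1,1,3$.

For integer-valued metric spaces, let $p$ consist of $a,b$ at distance 1. In any $q\supseteq p$, changing this distance to 2 gives a variant. Extend that variant by a point $c$ with $d(c,y)=1+d(a,y)$ for all old points $y$. Then $d(c,a)=1$ and $d(c,b)=3$, so no variant of the extension contains $p$. Thus $\mathrm{RA}_2$ fails. ∎

## 6. Proof of Theorem C

We adapt the point-duplication method used to construct invariant measures by Petrov and Vershik [12] and by Ackerman, Freer and Patel [2]. Here the points are sampled by Cohen forcing.

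Call a partial map between structures *faithful* if its restriction to any set on which it is injective is an embedding. Compositions of faithful maps are faithful.

Every $t\in K$ is the image of some $t^*\in K$ under a faithful two-to-one map. To duplicate one point $v$, amalgamate two copies of $t$ over $t-\{v\}$ and map both copies back to $t$. This map is faithful, because any set on which it is injective lies in one copy. Now duplicate each of the original points in turn.

List the pairs $p_j\subseteq q_j$ of members of $K$, up to isomorphism, for $j<\omega$. We build structures $T_n\in K$ with pairwise disjoint domains, starting with any nonempty $T_0$. Given $T_n$, take a faithful two-to-one surjection $\pi_n:T_n^*\to T_n$. By finitely many amalgamations, choose $T_{n+1}\supseteq T_n^*$ such that

$(*)$ for $j\le n$, every embedding $p_j\to T_n^*$ extends to an embedding $q_j\to T_{n+1}$.

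Let $T$ be the forest with levels $T_n$ in which the parent of $v\in T_n^*$ is $\pi_n(v)$. The remaining nodes are roots. Every node has two children.

Let $Q$ be the set of finite partial maps from $X$ to $T$. Put $u'\le u$ if, for each $x\in\operatorname{dom}u$, the node $u'(x)$ is defined and equals or descends from $u(x)$. Then $Q$ is the finite-support product of $\kappa$ countable atomless posets, so its completion is $\mathbb C_\kappa$.

The set $D$ of injective $u\in Q$ with range in a single level is dense in $Q$. For $u\in D$, let $\rho(u)\in P_X(K)$ be the structure on $\operatorname{dom}u$ pulled back from that level. Faithfulness shows that $u'\le u$ implies $\rho(u')\supseteq\rho(u)$. Also $\rho(\emptyset)=\emptyset$.

Suppose $u\in D$ and $q\supseteq\rho(u)$ is a condition. The pair $(\rho(u),q)$ is isomorphic to some $(p_j,q_j)$. Choose $n\ge j$ at least as large as the level of $u$, and replace each $u(x)$ by a descendant in $T_n^*$. By faithfulness, this embeds $\rho(u)$ into $T_n^*$. By $(*)$, the embedding extends to an embedding $u':q\to T_{n+1}$. Thus $u'\in D$, $u'\le u$ and $\rho(u')=q$.

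So $\rho:D\to P_X(K)$ is a projection of forcing notions. It induces a complete embedding of $\mathbb B_\kappa(K)$ into $\mathbb C_\kappa$.

The second assertion follows because $\mathbb C_\kappa$ embeds completely into every $\mathbb B_\kappa(K')$, as in [1, Proposition 4.4]. Explicitly, fix $t\ne t'$ in $K'$ with the same domain, and partition $X$ into copies of that domain. On the dense set of conditions whose domains are unions of these blocks, record for each block whether it carries $t$. This is a projection onto Cohen forcing. ∎

## 7. Proof of Theorem D

For $k\ge2$ and $\vec Y=(Y_1,\dots,Y_k)$, let $\vec Y^{\,i}$ be the sequence with $Y_i$ omitted. Put
$$\partial(\vec Y)=\Big\langle\bigcup_{i\le k}\bar A(\vec Y^{\,i})\Big\rangle.$$
Say that $K$ has property $J_k$ on $X$ if there is a closure function $f$ such that $\partial(\vec Y)$ is dense in $\bar A(\vec Y)$ for all $f$-closed $Y_1,\dots,Y_k$. Two closure functions can be combined by pointwise union. So by Lemma 1, **$J_k$ depends only on the isomorphism type of $\mathbb B_X(K)$**.

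Both families of classes below have free amalgamation, and have finitely many structures on each finite set. Write $\|e\|$ for the Boolean value of "$e$ is an edge", and similarly for other atomic statements. Both families are closed under deleting an edge. This gives:

**(†)** No nonzero finite Boolean combination of atomic values other than $\|e\|$ lies below $\|e\|$.

### Infinitely many algebras for $\kappa\ge\aleph_2$

For $m\ge2$, let $N_m$ consist of the finite sets carrying an irreflexive relation $\to$ and an $m$-uniform hypergraph, subject to one rule: there are no edge $e$ and point $c$ with $v\to c$ for all $v\in e$.

Suppose $C=\bigcap Y_i$ is infinite, and put $Y=\bigcup Y_i$. For distinct $a,b\in Y$ and $m$-sets $e\subseteq Y$ we have
$$\neg\|a\to b\|=\bigvee_{F\in[C\setminus\{a,b\}]^{m-1}}\Big(\|F\cup\{a\}\|\wedge\bigwedge_{v\in F}\|v\to b\|\Big),$$
$$\neg\|e\|=\bigvee_{c\in C\setminus e}\ \bigwedge_{v\in e}\|v\to c\|.$$
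In each identity, $\ge$ is the defining rule. For $\le$, take a condition containing the relevant points in which the left side holds. Add fresh points from $C$ with only the displayed relations; the result is in $N_m$.

Every term on the right belongs to $A(\vec Y)$. Therefore
$$\bar A(\vec Y)=\bar A(Y).\tag{1}$$

Let $k>m$. Every subset of $Y_1\cup\dots\cup Y_k$ of size at most $m$ is contained in the union of $k-1$ of the $Y_i$. By (1), $\partial(\vec Y)$ contains $A(Y)$, which is dense in $\bar A(\vec Y)$. Hence $N_m$ has $J_k$.

We show that $N_m$ fails $J_m$. Given $f$, use the set mapping theorem to find $e=\{a_1,\dots,a_m\}$ with $a_i\notin Y_j:=\operatorname{cl}\{a_j\}$ for $i\ne j$. Put $Z_i=\bigcup_{j\ne i}Y_j$.

By (1), (F2) and (F3), $A(Z_1,\dots,Z_m)$ is dense in $\partial(\vec Y)$. No $Z_i$ contains $e$. So by (†), no nonzero element of $\partial(\vec Y)$ lies below the nonzero element $\|e\|\in\bar A(\vec Y)$.

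Thus, for $m<m'$, the property $J_{m'}$ distinguishes $\mathbb B_\kappa(N_m)$ from $\mathbb B_\kappa(N_{m'})$.

### Continuum many algebras for $\kappa\ge\aleph_\omega$

Let $S\subseteq\{2,3,\dots\}$ be nonempty. Let $K_S$ consist of the finite sets carrying, for each $h\in S$, an $h$-uniform hypergraph with no clique on $h+1$ vertices.

Suppose $C=\bigcap Y_i$ is infinite. Let $E(\vec Y)$ consist of the sets $e\subseteq X$ with $|e|\in S$ such that each $e\setminus\{v\}$, for $v\in e$, lies in some $Y_i$. Put $D(\vec Y)=\langle\|e\|:e\in E(\vec Y)\rangle$.

**Lemma 5.** *$D(\vec Y)$ is a dense subalgebra of $\bar A(\vec Y)$.*

*Proof.* Write $D=D(\vec Y)$ and $E=E(\vec Y)$. Clearly $A(\vec Y)\subseteq D$. For $e\in E$ we have
$$\neg\|e\|=\bigvee_{c\in C\setminus e}\ \bigwedge_{v\in e}\|(e\setminus\{v\})\cup\{c\}\|.$$
Here $\ge$ holds because cliques are forbidden. For $\le$, add a fresh $c\in C$ with only the displayed edges. The only possible new clique is $e\cup\{c\}$, and $e$ is not an edge. Hence $D\subseteq\bar A(\vec Y)$, and it remains to prove that $D$ is regular.

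For a condition $p$, let $d_p$ be the meet of the values $\|e\|$ or $\neg\|e\|$ true in $p$, over all $e\in E$ contained in $\operatorname{dom}p$. Suppose $0\ne d\le d_p$ with $d\in D$. As in (F1), there is $t$ with $\operatorname{dom}t\supseteq\operatorname{dom}p$ and $d_t\le d$.

Define $s$ on $\operatorname{dom}t$ by taking the edges of $p$ together with those edges of $t$ that belong to $E$. Then $s$ extends $p$ and agrees with $t$ on $E$. We check that $s\in K_S$.

Suppose $F$ is a clique on $h+1$ vertices in the $h$-uniform hypergraph of $s$. Since $p\in K_S$, there is $v\in F\setminus\operatorname{dom}p$. Every $h$-subset of $F$ containing $v$ must belong to $E$. So every $(h-1)$-subset of $F\setminus\{v\}$ lies in some $Y_i$, which means that $F\setminus\{v\}\in E$ too. Then $F$ is a clique in $t$, a contradiction.

Thus $s$ is a condition with $[s]\le[p]\wedge d$. So $d_p$ is a reduction of $[p]$. ∎

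We claim that, for $k\ge2$ with $\aleph_k\le\kappa$,
$$K_S\text{ has }J_k\iff k\notin S.$$

Suppose $k\notin S$, and let $e\in E(Y_1,\dots,Y_k)$. If $|e|<k$, then fewer than $k$ of the $Y_i$ witness its membership. If $|e|>k$, then two of the sets $e\setminus\{v\}$ lie in the same $Y_j$, so $e\subseteq Y_j$. In both cases $e\in E(\vec Y^{\,i})$ for some $i$. By Lemma 5, $D(\vec Y)\subseteq\partial(\vec Y)$, and $J_k$ holds.

Suppose $k\in S$, and let $f$ be any closure function. Kuratowski's theorem gives $e=\{a_1,\dots,a_k\}$ with $a_i\notin Y_i:=\operatorname{cl}(e\setminus\{a_i\})$. The set $e\setminus\{a_i\}$ lies in $Y_j$ only for $j=i$. So $e$ belongs to $E(\vec Y)$ but to no $E(\vec Y^{\,i})$.

By Lemma 5 and (F3), $\langle\bigcup_iD(\vec Y^{\,i})\rangle$ is dense in $\partial(\vec Y)$. By (†), it has no nonzero element below $\|e\|\in\bar A(\vec Y)$. So $J_k$ fails, and the claim is proved.

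For $\kappa\ge\aleph_\omega$, the algebra $\mathbb B_\kappa(K_S)$ therefore determines $S$. This gives $2^{\aleph_0}$ isomorphism types.

There cannot be more. The poset $P_X(K)$ is determined by $X$ and a countable amount of data: the sets of $K$-structures on each $n<\omega$, and the pullback maps between them along injections $m\to n$. ∎

We have not determined the exact number of isomorphism types at $\aleph_n$ for $2\le n<\omega$.

## 8. Proof of Theorem E

Consider the atomic formulas obtained by applying a symbol of $L$ to variables, with repeated variables allowed. List them as $\psi_1,\psi_2,\dots$, each occurring infinitely often. Choose pairwise disjoint injective tuples $\bar a_{m,j}$ from $X$, for $m\ge1$ and $j<2m$, whose length is the number of distinct variables of $\psi_m$.

Let $E_m$ be the basic clopen set defined by
$$\bigwedge_{j<m}\psi_m(\bar a_{m,j})\ \wedge\bigwedge_{m\le j<2m}\neg\psi_m(\bar a_{m,j}),$$
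and put
$$W=\bigcap_{n\ge1}\bigcup_{m\ge n}E_m.$$
This is a $G_\delta$ set with a code of rank 2 in the sense of [1].

Let $\mu$ be an invariant measure. Permuting the tuples $\bar a_{m,j}$ produces $\binom{2m}{m}$ pairwise disjoint translates of $E_m$. Hence
$$\mu(E_m)\le\binom{2m}{m}^{-1}\le2^{-m}.$$
By the Borel–Cantelli lemma, $\mu(W)=0$. A $\mu$-random generic structure belongs to every set of measure one coded in the ground model [1, Theorem 6.2]. So it lies outside $W$.

Let $K$ be a nontrivial strong Fraïssé class. Some listed formula $\psi$ holds of an injective tuple in one member of $K$ and fails of an injective tuple in another. Given a condition $p$ and a number $n$, choose $m\ge n$ such that $\psi_m=\psi$ and all the $\bar a_{m,j}$ avoid $\operatorname{dom}p$. Repeated amalgamation over the empty structure gives an extension of $p$ forcing membership in $E_m$. By density, every Cohen generic structure lies in $W$.

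For optimality, fix $R\in L$. Let $K$ be the class of all finite structures in which every other symbol is empty. Let $\mu$ decide $R$ by independent fair coins and leave the other symbols empty. A basic clopen set has positive $\mu$-measure exactly when some condition of $P_X(K)$ forces membership in it. So an open set coded in the ground model that can contain a generic structure of one kind can also contain one of the other kind. Thus neither a separating set nor its complement is open. ∎

For an arbitrary language, apply the construction to each single symbol $R$, obtaining a set $W_R$. No random generic structure lies in any $W_R$. For each nontrivial strong Fraïssé class, some $W_R$ contains all its Cohen generic structures. This proves [1, Conjecture 8.7] with no restriction on the size of the language.
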